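\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title{Invariant subspaces with prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any almost periodic flow, every rigid ergodic measure is the spectral
type of an invariant subspace whose multiplicity may be chosen at will,
while certain other ergodic measures are not spectral types at all. The
first assertion is dual to a theorem of ergodic theory: a rigid ergodic
action can be twisted by signs so as to have Lebesgue spectrum of any
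given multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

On the unit circle $\T$ all simply invariant subspaces are copies of
$H^2$. Helson and Lowdenslager \cite{HL} discovered that this fails on
the compact groups dual to dense subgroups of the line, where invariant
subspaces can be told apart by their spectral type and multiplicity. This
paper treats the inverse problem, that of finding a subspace for which
these two invariants are given in advance.

Fix a countable dense subgroup $\Gamma$ of $\R$. We write $K$ for the dual
of the discrete group $\Gamma$, $\sigma$ for its Haar probability measure,
and $\chi_\gamma$ for the character of $K$ given by $\gamma\in\Gamma$. The
points $e_t$ with $\chi_\gamma(e_t)=e^{i\gamma t}$ define the almost
periodic flow $x\mapsto x+e_t$. A closed subspace $\fM$ of $L^2(\sigma)$
is \emph{simply invariant} if $\chi_\gamma\fM\subsetneq\fM$ whenever
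$\gamma>0$. There is then a projection-valued measure $E$ on $\R$ such
that $E[\lambda,\infty)$ has range $\bigcap_{\gamma<\lambda}\chi_\gamma\fM$.
It satisfies
\begin{equation}\label{imp}
\chi_\gamma\,E(S)\,\overline{\chi_\gamma}\;=\;E(S+\gamma),
\qquad \gamma\in\Gamma .
\end{equation}
The unitary group $V_t=\int e^{i\lambda t}\,dE(\lambda)$ has the form
$V_tf(x)=A(x,t)f(x+e_t)$, where $A$ is the \emph{cocycle} of $\fM$. By the
\emph{type} and the \emph{multiplicity} of $\fM$ we mean the maximal
spectral type and the multiplicity function of $E$.

Call a probability measure on $\R$ \emph{ergodic} if it is quasi-invariant
and ergodic under translation by $\Gamma$. Helson showed that the type of
$\fM$ is ergodic and that the multiplicity is constant (see
\cite[\S2.4]{H1} and \cite{H2}). In particular the type is discrete,
singular continuous or Lebesgue, and in the discrete case the multiplicity
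is one. Much less is known in the converse direction; \cite[\S4]{KL} is a
survey. When $K$ is a two-dimensional torus, the affine cocycles of Anzai
\cite{An} give Lebesgue type with every finite multiplicity. Helson and
Parry \cite{HP} produced Lebesgue type in general, without control of the
multiplicity. The singular types that have been identified, mostly
generalized Riesz products, were computed from particular cocycles.
Tanaka \cite[\S5(a)]{T} asked which continuous spectra are possible for a
subspace generated by a weight, and his question was our starting point.

We say that a probability measure $\nu$ on $\R$ is \emph{rigid} if
$$
\inf\,\{\,\|\nu*\delta_\gamma-\nu\|\;;\;0\ne\gamma\in\Gamma\,\}\;=\;0,
$$
the norm being total variation. This property depends only on the class of
$\nu$. It is shared by all absolutely continuous measures and by many
singular ones, and it survives convolution with an arbitrary probability
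measure. Our main result is the following.

\begin{theo}\label{th1}
Let $\nu$ be a rigid ergodic measure and let $n\in\{1,2,\dots,\infty\}$.
Then $L^2(\sigma)$ has a simply invariant subspace of type $\nu$ and
multiplicity $n$.
\end{theo}

One might expect ergodicity alone to be enough. It is not, so Helson's
necessary conditions do not describe all the restrictions on the spectrum.

\begin{theo}\label{th2}
For every $\Gamma$ there is a continuous ergodic measure which is not the
type of any simply invariant subspace of $L^2(\sigma)$.
\end{theo}

We do not obtain a condition on $\nu$ that is both necessary and
sufficient (see \S6(c)). Theorem \ref{th1} does, however, determine
completely which multiplicities go with each of the three kinds of
spectrum.

\begin{cor}\label{cor1}
For every $\Gamma$ and every $n\in\{1,2,\dots,\infty\}$ there are simply
invariant subspaces of multiplicity $n$ of Lebesgue type and of singular
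continuous type. In the second case the type may have any Hausdorff
dimension in $(0,1)$.
\end{cor}

In ergodic theory the same problem is usually stated for weighted
operators $V_\phi f=\phi\cdot f\circ T$, where $|\phi|=1$ and $T$ is a
rotation.

\begin{cor}\label{cor2}
Let $T$ be an ergodic rotation of an infinite compact metrizable abelian
group, with group of eigenvalues $\Lambda\subset\T$. Let $\nu$ be a
probability measure on $\T$, quasi-invariant and ergodic under $\Lambda$,
such that $\|\nu*\delta_{\zeta_j}-\nu\|\to0$ for some sequence
$\zeta_j\to1$ in $\Lambda\setminus\{1\}$. Then for every
$n\in\{1,2,\dots,\infty\}$ some $V_\phi$ has type $\nu$ and uniform
multiplicity $n$.
\end{cor}

On the dyadic odometer this applies, for instance, to every Riesz product
$\prod(1+a_k\cos4^k\theta)$ with $|a_k|\le1/2$ and $a_k\to0$. These
measures are ergodic \cite{Br}, and rotation through $2\pi4^{-j}$
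multiplies them by densities tending uniformly to $1$.

Theorem \ref{th1} rests on a result about general group actions. Let a
countable torsion-free abelian group $G$ act, by $y\mapsto y+g$, on a
standard probability space $(Y,\nu)$, preserving null sets. For a measure
$\mu$ put $\mu_g(S)=\mu(S+g)$. A \emph{cocycle} of the action is a
unimodular Borel function with $c(g+h,y)=c(g,y)\,c(h,y+g)$. It defines a
unitary representation $W^c$ of $G$ on $L^2(\nu)$ by
$$
(W^c_gf)(y+g)\;=\;c(g,y)\,\Bigl(\frac{d\nu_g}{d\nu}(y)\Bigr)^{-1/2}f(y).
$$
For $c=1$ this is the Koopman representation. The action is \emph{rigid}
if $W^1_{g_j}\to I$ strongly for some sequence $g_j\ne0$.

\begin{theo}\label{th3}
Suppose that the action is free, ergodic and rigid, and let
$n\in\{1,2,\dots,\infty\}$. Then there is a cocycle $c$ for which $W^c$ is
equivalent to the sum of $n$ copies of the regular representation of $G$.
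The cocycle may be chosen with values in $\{-1,1\}$.
\end{theo}

Two-point extensions with a Lebesgue component of finite multiplicity were
first built over specially chosen bases. Mathew and Nadkarni \cite{MN}
obtained multiplicity two, and Ageev \cite{Ag} and Lema\'nczyk \cite{Le}
obtained all even multiplicities. Guenais \cite{Gu} related multiplicity
one, for Morse cocycles over odometers, to flat polynomials with
coefficients $\pm1$. Such polynomials were recently constructed by OpenAI
\cite{O1,O2}, and Banach's problem on simple Lebesgue spectrum was solved
in \cite{O3}. In the next statement the base is given in advance. It may
be a generic transformation, and its own multiplicity may be infinite.

\begin{cor}\label{cor3}
Let $n\in\{1,2,\dots,\infty\}$. Every rigid ergodic automorphism of a
nonatomic standard probability space has a two-point extension whose
spectrum on the odd functions is Lebesgue of multiplicity $n$.
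\end{cor}

Here is the idea of the proof. We exchange the roles of the two groups, as
in the theory of dual systems of imprimitivity \cite{BMN}. Instead of a
cocycle on $K$ with spectrum $\nu$, we look for a cocycle of $\Gamma$
acting on $(\R,\nu)$ whose spectrum on $K$ is $\sigma$ and is simple. If
the orbits are cut into finite pieces, a function becomes a family of
trigonometric polynomials on $K$, one for each piece. Its spectral density
is approximated by the average of their squared moduli, and the
multiplicity counts how many different polynomials are present at one
point of $K$. Rigidity allows us to repeat each piece along a long
arithmetic progression. We modulate the repetitions by a polynomial that
is flat on one set and small elsewhere, and so give each kind of piece its
own part of $K$. When this is repeated the averages converge, while only
the desired number of polynomials remains at each point.

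Section 2 supplies the polynomials and the language of castles, and
Section 3 contains the inductive step. Theorems \ref{th3} and \ref{th1}
and the corollaries are proved in Section 4, and Theorem \ref{th2} in
Section 5. Among the remarks of Section 6 we show that both kinds of
continuous spectrum occur in Tanaka's question. Two results of the
preprints \cite{O1,O2} are quoted in Section 2. They are needed only for
the last sentence of Theorem \ref{th3} and for Corollary \ref{cor3}.

Background on invariant subspaces and cocycles may be found in \cite{H1},
and on nonsingular actions in \cite{DS}.

\section{Flat polynomials and castles}

Let $\U$ denote either $\T$ or $\{-1,1\}$, and put $e(\xi)=e^{2\pi i\xi}$.

\begin{lem}\label{lem1}
Let $R\ge2$ be an integer and let $\eta>0$. There are an integer $N$ and a
partition of $\T$ into Borel sets $S_1,\dots,S_R$ of measure $1/R$ with
the following property. For every nonempty $I\subset\{1,\dots,R\}$ there
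is a polynomial $Q_I(z)=N^{-1/2}\sum_{k=0}^{N-1}\omega_{I,k}z^k$, with all
$\omega_{I,k}$ in $\U$, such that
$$
\bigl\|\,\sqrt{|I|/R}\;|Q_I|-1_{S_I}\bigr\|_{L^2(\T)}\;<\;\eta,
\qquad\text{where } S_I=\bigcup_{i\in I}S_i .
$$
\end{lem}

\begin{proof}
Identify $\T$ with $\R/\Z$ by $z=e(-\xi)$. For real $\theta$ and
$0<|\kappa|<1$ we have the classical Gauss--Fresnel limit
\begin{equation}\label{chirp}
\Bigl|\,L^{-1/2}\sum_{k=0}^{L-1}
e\Bigl(k\theta+\frac{\kappa k^2}{2L}\Bigr)z^k\Bigr|
\;\longrightarrow\;|\kappa|^{-1/2}\,1_{J}\qquad\text{in }L^2(\T)
\end{equation}
as $L\to\infty$, where $J$ is the arc from $\theta$ to $\theta+\kappa$.
Indeed, at an interior point of $J$ the sum differs by $O(1)$ from the
corresponding Fresnel integral, which gives pointwise convergence there.
Both sides have norm one, so convergence in $L^2(\T)$ follows.

If $\U=\T$, let $S_i=[(i-1)/R,i/R)$, let $N$ be a large multiple of $R!$,
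and put $L=N/|I|$. For the coefficients of $Q_I$ we write one after
another the $|I|$ blocks of coefficients in \eqref{chirp} with
$\theta=(i-1)/R$, $i\in I$, and $\kappa=1/R$. The arcs are disjoint, so
\eqref{chirp} gives the assertion.

For $\U=\{-1,1\}$ we use the auxiliary function of \cite{O1,O2}. The
proposition of \cite[\S4]{O2} states that, for an absolute constant $C$
and every $0<\delta<1/100$, there are $m\ge2$, a vector $v\in\R^m$ and a
real trigonometric polynomial $\Phi(y)=\sum_{a\in\mathcal A}c_ae(a\cdot y)$
with these properties. The set $\mathcal A\subset\Z^m\setminus\{0\}$
consists of at least two pairs $\pm a$, different pairs are not parallel,
the numbers $w_a=|a\cdot v|$ are positive, and
$$
\|\Phi\|_\infty\le1+\delta,\qquad 1-C\delta\le\sum_a w_a<1,\qquad
1\le|c_a|/\sqrt{w_a}\le1+C\delta .
$$
For such $\mathcal A$ and $w_a$, the packing lemma \cite[Lemma 3.1]{O1},
restated in \cite[\S5]{O2}, gives points $\theta_1,\dots,\theta_\ell$ of
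$(\R/\Z)^m$ such that the closed arcs with centers $a\cdot\theta_h$ and
lengths $w_a/\ell$ are pairwise disjoint, for $a\in\mathcal A$ and
$1\le h\le\ell$.

Put $\theta_{h,i}=\theta_h+((i-1)/R-1/2)\,v/\ell$. The arcs $J_{a,h,i}$
from $a\cdot\theta_{h,i}$ to $a\cdot\theta_{h,i}+a\cdot v/(R\ell)$,
$1\le i\le R$, subdivide the packed arcs. Choose the partition so that
$S_i$ contains every $J_{a,h,i}$, up to endpoints. Let $N$ be a large
multiple of $R!\,\ell$, put $L=N/(\ell|I|)$, and let $b_0,\dots,b_{N-1}$
be the concatenation of the blocks
$$
\Phi\Bigl(k\theta_{h,i}+\frac{k^2v}{2LR\ell}\Bigr),\quad 0\le k<L,
\qquad\text{for } 1\le h\le\ell,\ i\in I .
$$
Let $Q=N^{-1/2}\sum b_kz^k$. By \eqref{chirp}, as $N\to\infty$ the
function $\sqrt{|I|/R}\,|Q|$ tends in $L^2(\T)$ to the function which
equals $|c_a|/\sqrt{w_a}$ on $J_{a,h,i}$, $i\in I$, and vanishes
elsewhere. This limit is within $O(\sqrt\delta)$ of $1_{S_I}$. It also
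follows that $N^{-1}\sum b_k^2\to\sum|c_a|^2\ge1-C\delta$. Since
$|b_k|\le1+\delta$, we have $(|b_k|-1)^2\le1-b_k^2+6\delta$. Replacing
each $b_k$ by a nearest element of $\{-1,1\}$ therefore changes $Q$ by
$O(\sqrt\delta)$ in norm. It remains to take $\delta$ small and then $N$
large.
\end{proof}

Until Theorem \ref{th3} has been proved, $G$ acts on $(Y,\nu)$ as in that
theorem, $\sigma$ is Haar measure on $\widehat G$, and $\chi_g$ are the
characters of $\widehat G$. Invariant null sets are discarded freely. For
$f\ge0$ of norm one and $\mu=f^2\nu$ we have
$$
\|W^1_gf-f\|^2\;\le\;\|\mu_g-\mu\|\;\le\;2\,\|W^1_gf-f\| .
$$
Hence $W^1_{g_j}\to I$ if and only if
\begin{equation}\label{rig}
\|\mu_{g_j}-\mu\|\;\longrightarrow\;0
\qquad\text{for every finite measure }\mu\ll\nu .
\end{equation}
We fix such a sequence. For each integer $k$ the sequence $kg_j$ also
satisfies \eqref{rig}. Applying this to $1_X\mu$, we see that
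$\mu\{y\in X\,;\,y+kg_j\notin X\}\to0$ for every Borel set $X$.

Since the action is free, \eqref{rig} shows that $\nu$ has no atoms and
that $g_j$ leaves every finite subset of $G$. For any sequence leaving the
finite subsets,
\begin{equation}\label{mix}
\int\phi\cdot\psi(\chi_{g_j})\,d\sigma\;\longrightarrow\;
\int\phi\,d\sigma\int_\T\psi,
\qquad \phi\in L^1(\sigma),\ \psi\in L^\infty(\T).
\end{equation}
This is clear for characters because $G$ is torsion-free. The general case
follows by approximation, since $\chi_g$ is uniformly distributed on $\T$
when $g\ne0$.

A \emph{castle} $\cC=(B,\pi,u)$ consists of a Borel set $B\subset Y$, a
finite-to-one Borel retraction $\pi:Y\to B$ with $\pi(y)\in y+G$, and a
Borel function $u:Y\to\U$. The fibers of $\pi$ are its \emph{columns}. The
image $\beta$ of $\nu$ under $\pi$ is a probability measure equivalent to
$\nu|_B$. Let $p(y)>0$ be the conditional probability of $y$ in its
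column, and put $Y_g=\{y\,;\,\pi(y+g)=\pi(y)\}$. On $Y_g$ we have
$(d\nu_g/d\nu)(y)=p(y+g)/p(y)$. The formula
$$
Zf(b,x)\;=\sum_{g\,:\ \pi(b+g)=b}(\sqrt p\,uf)(b+g)\,\chi_g(x)
$$
defines an isometry of $L^2(\nu)$ into $L^2(\beta\times\sigma)$.

Suppose that a cocycle satisfies $c(g,y)=u(y)\overline{u(y+g)}$ on $Y_g$.
Then $ZW^c_gf=\chi_gZf$ whenever $f$ vanishes off $Y_g$. Consequently, for
all $f,f'$ in $L^2(\nu)$,
\begin{equation}\label{coef}
\bigl|\langle W^c_gf,f'\rangle-\langle\chi_gZf,Zf'\rangle\bigr|
\;\le\;2\,\|f1_{Y\setminus Y_g}\|\,\|f'\| .
\end{equation}

A castle $\cC'=(B',\pi',u')$ \emph{extends} $\cC$ if $B'\subset B$,
$\pi'=\pi'\circ\pi$, and $u'=u\cdot(v\circ\pi)$ for some $v:B\to\U$.
Objects attached to $\cC'$ carry a prime. For $b\in B$ let $q'(b)$ be the
conditional probability of the $\cC$-column of $b$ within its
$\cC'$-column. Then
\begin{equation}\label{rec}
Z'f(b,x)\;=\sum_{g\,:\ b+g\in B,\ \pi'(b+g)=b}
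(\sqrt{q'}\,v)(b+g)\;\chi_g(x)\,Zf(b+g,x).
\end{equation}
For fixed $b$ the terms of this sum have disjoint spectra in $G$, so they
are orthogonal in $L^2(\sigma)$.

\begin{lem}\label{lem2}
Let $\cC$ be a castle, and let $\{B_\tau\}_{\tau\in\cT}$ be a finite
partition of $B$ into sets of equal $\beta$-measure. Let $\Sigma\subset G$
be finite and let $\eta>0$. Then there is an extension $\cC^*$ with
$\nu(Y_g^*)>1-\eta$ for $g\in\Sigma$, and there are finitely many disjoint
sets $X_\alpha\subset B^*$, of total $\beta^*$-measure greater than
$1-\eta$, with the following property. For each $\alpha$ there are a
finite set $D_\alpha\subset G$, a map $\tau_\alpha:D_\alpha\to\cT$ and
positive rationals $q_\alpha(h)$, $h\in D_\alpha$, such that
\begin{enumerate}
\item[(a)] $\sum_{h\,:\,\tau_\alpha(h)=\tau}q_\alpha(h)=1/|\cT|$ for every
$\tau\in\cT$;
\item[(b)] for $b\in X_\alpha$, the $\cC^*$-column of $b$ meets $B$ in
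$b+D_\alpha$, each $b+h$ lies in $B_{\tau_\alpha(h)}$, and
$\sum_h|q^*(b+h)-q_\alpha(h)|<\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{CFW}, the orbit relation of a nonsingular action of a countable
abelian group is an increasing union of Borel equivalence relations with
finite classes. Restrict these relations to $B$. After the choice of a
Borel transversal, each of them defines an extension $\cC^*$ with $v=1$,
and $\nu(Y_g^*)\to1$ along the sequence.

The total $q^*$-weight of $B_\tau$ in a class is the conditional
expectation of $1_{B_\tau}$ with respect to the $\sigma$-algebra of unions
of classes. By ergodicity these $\sigma$-algebras decrease to the trivial
one, so the weight tends to $1/|\cT|$ almost everywhere. Go so far along
the sequence that, off a set of measure less than $\eta/2$, the deviations
from $1/|\cT|$ have sum less than $\min(\eta/2,1/|\cT|)$. For $b$ outside
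this set, rescale the weights within each $B_\tau$ and approximate them by
rationals. This gives a triple $(D_\alpha,\tau_\alpha,q_\alpha)$
satisfying (a) and (b) at $b$. There are only countably many triples.
Assign to $b$ the first one that works, and keep finitely many of the
resulting sets.
\end{proof}

\section{Extension of castles}

An \emph{$n$-coloring} of a castle, where $n$ is finite, is a partition of
$B$ into sets $B(s)$, $s\in\Z/n\Z$, of $\beta$-measure $1/n$. We write
$s(b)$ for the color of $b$. For a column vector $\xi$ put
$[\xi]=\xi\xi^*$. Matrices are given the trace norm, so that
\begin{equation}\label{lip}
\|[\xi]-[\xi']\|\;\le\;|\xi-\xi'|\,(|\xi|+|\xi'|).
\end{equation}
Let $F$ be a finite list of functions in $L^2(\nu)$, regarded as a
vector-valued function. A colored castle determines the matrix functions
$$
\rho_s(F)(x)=n\int_{B(s)}[ZF(b,x)]\,d\beta(b),\qquad
\rho(F)=\frac1n\sum_s\rho_s(F),
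$$
and the number
$$
\Delta(F)\;=\;\iint\bigl\|[ZF(b,x)]-\rho_{s(b)}(F)(x)\bigr\|\,
d\beta(b)\,d\sigma(x).
$$
By \eqref{coef}, $\rho(F)$ is an approximate spectral density of $F$.
Choosing in each color a point $b$ at which the deviation is at most its
average, we see that
\begin{equation}\label{rank}
\|\rho(F)-\Pi\|_{L^1(\sigma)}\le\Delta(F)
\quad\text{for some $\Pi$ of rank at most $n$ everywhere.}
\end{equation}
Also $\Delta(F_0)\le\Delta(F)$ for every sublist $F_0$ of $F$.

The next proposition is the main step. It makes $\Delta$ as small as we
please, and the resulting change in $\rho$ is controlled by the old value
of $\Delta$.

\begin{prop}\label{prop1}
Let $\cC$ be an $n$-colored castle and let $n'$ be a multiple of $n$. Let
$F$ be a finite list in $L^2(\nu)$, let $\Sigma\subset G$ be finite, and
let $0<\epsilon<1$. Then $\cC$ has an $n'$-colored extension $\cC'$ such
that
\begin{enumerate}
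\item[(a)] $\nu(Y'_g)>1-\epsilon$ for every $g\in\Sigma$;
\item[(b)] $\Delta'(F)<\epsilon$;
\item[(c)] $\|\rho'(F_0)-\rho(F_0)\|_{L^1(\sigma)}\le\Delta(F_0)+\epsilon$
for every sublist $F_0$ of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to finitely many polynomials.}
By \eqref{lip}, $\rho(F)$ and $\Delta(F)$ depend continuously on $F$,
uniformly over all colored castles. So it is enough to treat a dense set
of lists $F$. The range of $Z$ consists of all functions in
$L^2(\beta\times\sigma)$ whose section at $b$ has spectrum in the finite
set $\{g\,;\,\pi(b+g)=b\}$, and this set takes countably many values. We
may therefore suppose that $b\mapsto ZF(b,\cdot)$ takes finitely many
values. Cut each $B(s)$ into $r$ sets $B_{a,s}$, $1\le a\le r$, of equal
measure, in such a way that this map is constant on all but a bounded
number of them. If $r$ is large, replacing it by zero on the exceptional
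sets changes $F$ very little. Thus we may assume that
$$
ZF(b,\cdot)=P_\tau\quad\text{for } b\in B_\tau,\qquad
\tau=(a,s)\in\cT=\{1,\dots,r\}\times\Z/n\Z,
$$
where the $P_\tau$ are vector-valued trigonometric polynomials. Put
$M=\max\|P_\tau\|_\infty$, and fix $0<\eta<\epsilon$ with
$12M^2\sqrt\eta<\epsilon/2$.

\emph{Step 2. Choice of the modulations.}
Apply Lemma \ref{lem2}, give $\cC^*$ any $n'$-coloring, and split the sets
$X_\alpha$ so that each has a single color $s_\alpha$. Since $n$ divides
$n'$, we may add $s_\alpha$ to elements of $\Z/n\Z$. Let $R\ge2$ be a
common denominator of all the $q_\alpha(h)$. Divide $\{1,\dots,R\}$ into
sets $J_\tau$, $\tau\in\cT$, of equal size. By Lemma \ref{lem2}(a), for
each $\alpha$ we can also divide it into sets $I_\alpha(h)$,
$h\in D_\alpha$, such that
$$
|I_\alpha(h)|=Rq_\alpha(h),\qquad
I_\alpha(h)\subset J_{a,\,s-s_\alpha}\quad\text{when }
\tau_\alpha(h)=(a,s).
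$$
Take $N$, $S_i$ and $Q_I$ from Lemma \ref{lem1}, with
$\eta/\max|D_\alpha|$ in place of $\eta$. For $z\in\T$ let $(a_z,s_z)$ be
the index $\tau$ for which $z\in S_{J_\tau}$. Then $a_z$ is uniformly
distributed on $\{1,\dots,r\}$, and
\begin{equation}\label{who}
\tau_\alpha(h)=(a_z,\,s_z+s_\alpha)\qquad\text{for } z\in S_{I_\alpha(h)}.
\end{equation}

\emph{Step 3. Construction of $\cC'$.}
Let $g=g_j$. From now on $o(1)$ refers to $j\to\infty$, all earlier
choices being fixed. The map $y\mapsto y+g$ is aperiodic. By the Rokhlin
lemma for nonsingular transformations (see \cite{DS}), there is a set $X$
whose translates $X+kg$, $0\le k<N$, are disjoint and cover $B^*$ except
for $\beta^*$-measure $o(1)$. Put
$$
X'_\alpha=\{\,b\in X\;;\;b+kg\in X_\alpha\text{ for }0\le k<N\,\}.
$$
A point of $X_\alpha$ which lies in the tower but in none of the sets
$X'_\alpha+kg$, $0\le k<N$, is moved out of $X_\alpha$ by some $kg$ with
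$|k|<N$. By \eqref{rig}, such points have $\beta^*$-measure $o(1)$.

For $b\in X'_\alpha$ we unite the $\cC^*$-columns of the points $b+kg$,
$0\le k<N$, into one column with base point $b$ and color $s_\alpha$. On
this column we set
$$
v(b+kg+h)=\omega_{I_\alpha(h),k},\qquad 0\le k<N,\ h\in D_\alpha .
$$
All other $\cC^*$-columns are kept, with their colors and with $v=1$. This
defines an extension $\cC'$ of $\cC$. It is $n'$-colored, because only
columns of the same color were united, and it satisfies (a). For large $j$
the sets $X'_\alpha$ have total $\beta'$-measure greater than $1-2\eta$.

\emph{Step 4. Computation of $Z'F$.}
On $X'_\alpha$ we have $\beta'=\sum_k\beta^*_{kg}$. Let $t_k$ be the
density of $\beta^*_{kg}$ with respect to $\beta'$ there. Then
$q'(b+kg+h)=t_k(b)\,q^*(b+kg+h)$, and \eqref{rig} gives
$\sum_k\int_{X'_\alpha}|t_k-1/N|\,d\beta'=o(1)$. Together with Lemma
\ref{lem2}(b), this shows that for large $j$
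$$
\sum_\alpha\int_{X'_\alpha}\ \sum_{k,h}
\bigl|\,q'(b+kg+h)-q_\alpha(h)/N\,\bigr|\,d\beta'(b)\;<\;2\eta .
$$
Replace the weights $q'$ in \eqref{rec} by $q_\alpha(h)/N$. The terms are
orthogonal and $(\sqrt s-\sqrt t)^2\le|s-t|$, so over
$\bigcup X'_\alpha$ this changes $Z'F$ by at most $M\sqrt{2\eta}$ in
$L^2(\beta'\times\sigma)$. For $b\in X'_\alpha$ the new sum is
\begin{equation}\label{ideal}
\sum_{h\in D_\alpha}\sqrt{q_\alpha(h)}\;Q_{I_\alpha(h)}(z)\,
\chi_h(x)\,P_{\tau_\alpha(h)}(x),\qquad z=\chi_g(x).
\end{equation}
By Lemma \ref{lem1}, $\sqrt{q_\alpha(h)}\,Q_{I_\alpha(h)}$ is within
$\eta/|D_\alpha|$ of a function whose modulus is the indicator of
$S_{I_\alpha(h)}$, and these sets partition $\T$. In view of \eqref{who},
the sum \eqref{ideal} is within $M\eta$, in $L^2(\sigma)$, of a unimodular
scalar function times $P_{a_z,s_z+s_\alpha}(x)$.

For $s'\in\Z/n'\Z$ define $H_{s'}(x)=[P_{a_z,s_z+s'}(x)]$, still with
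$z=\chi_g(x)$. Every section $Z'F(b,\cdot)$ has norm at most $M$, so the
columns outside $\bigcup X'_\alpha$ add at most $2M\sqrt{2\eta}$ to the
error in $L^2$. The three errors have sum at most $6M\sqrt\eta$, and
\eqref{lip} yields
\begin{equation}\label{key}
\iint\bigl\|[Z'F(b,x)]-H_{s'(b)}(x)\bigr\|\,d\beta'\,d\sigma
\;\le\;12M^2\sqrt\eta\;<\;\epsilon/2 .
\end{equation}

\emph{Step 5. Conclusion.}
Averaging over each color in \eqref{key}, we get
$\frac1{n'}\sum_{s'}\|\rho'_{s'}(F)-H_{s'}\|_{L^1}<\epsilon/2$. This and
\eqref{key} prove (b). It also follows that $\rho'(F)$ is within
$\epsilon/2$ of
$$
\frac1{n'}\sum_{s'}H_{s'}(x)\;=\;\frac1n\sum_s[P_{a_z,s}(x)].
$$
By \eqref{mix}, the $L^1$-distance from this function to $\rho(F)$ tends,
as $j\to\infty$, to
$$
\frac1r\sum_a\Bigl\|\frac1n\sum_s\bigl([P_{a,s}]-\rho_s(F)\bigr)\Bigr\|_{L^1}
\;\le\;\frac1{rn}\sum_{a,s}\bigl\|[P_{a,s}]-\rho_s(F)\bigr\|_{L^1}
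\;=\;\Delta(F).
$$
Deleting components does not increase the left side of \eqref{key}, so the
same computation applies to each of the finitely many sublists $F_0$. Thus
(c) holds for large $j$.
\end{proof}

\section{Realization of spectra}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $n_k=n$ if $n$ is finite, and $n_k=2^k$ otherwise. Let $\{f_i\}$ be
dense in $L^2(\nu)$, and let $\Sigma_k$ be finite sets increasing to $G$.
We construct $n_k$-colored castles $\cC_k$, beginning with the castle
whose columns are single points. Given $\cC_k$, let $\Psi_k$ be the list
of the $n_k$ functions $\sqrt{n_k/p}\;\overline u\,1_{B(s)}$ formed with
this castle. Their transforms are $\sqrt{n_k}\,1_{B(s)}(b)$. So, marking
the castle by a superscript, we have
\begin{equation}\label{id}
\rho^{(k)}(\Psi_k)=I,\qquad\Delta^{(k)}(\Psi_k)=0,
\end{equation}
where $I$ is the identity matrix. Let $F_k$ consist of $f_1,\dots,f_k$ and
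$\Psi_1,\dots,\Psi_k$. We obtain $\cC_{k+1}$ from Proposition \ref{prop1},
applied with $F_k$, $\Sigma_k$ and $\epsilon=2^{-k}$.

For almost every $y$ and every $g$, the points $y$ and $y+g$ lie in the
same column of $\cC_k$ from some $k$ on. From then on
$u_k(y)\overline{u_k(y+g)}$ does not depend on $k$. Its value $c(g,y)$ is
a cocycle with values in $\U$.

Let $F$ be a sublist of $F_k$. For $j\ge k$ we have
$\Delta^{(j+1)}(F)<2^{-j}$ and
$\|\rho^{(j+1)}(F)-\rho^{(j)}(F)\|_{L^1}\le\Delta^{(j)}(F)+2^{-j}$. Hence
$\rho^{(j)}(F)$ converges in $L^1(\sigma)$ to a limit $\rho^\infty(F)$,
and
\begin{equation}\label{tail}
\|\rho^\infty(F)-\rho^{(k)}(F)\|_{L^1}\;\le\;\Delta^{(k)}(F)+2^{2-k}.
\end{equation}
By \eqref{coef}, the matrix $(\langle W_g^cf,f'\rangle)_{f,f'\in F}$
equals $\int\chi_g\,\rho^\infty(F)\,d\sigma$. Thus a dense set of vectors
have absolutely continuous spectral measures, and $W^c_g$ is
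multiplication by $\chi_g$ in a direct integral
$\int^\oplus\mathcal H_x\,d\sigma(x)$. In this picture $\rho^\infty(F)(x)$
is the Gram matrix of the members of $F$ in $\mathcal H_x$.

If $n$ is finite, \eqref{rank} shows that each $\rho^\infty(F_k)$ has rank
at most $n$ almost everywhere. The $f_i$ are total in almost every
$\mathcal H_x$, so $\dim\mathcal H_x\le n$. In all cases \eqref{id} and
\eqref{tail} show that $\rho^\infty(\Psi_k)$ is invertible off a set of
measure at most $2^{2-k}$. Off that set $\dim\mathcal H_x\ge n_k$. Letting
$k\to\infty$, we conclude that $\dim\mathcal H_x=n$ almost everywhere.
\end{proof}

We return to $\Gamma$ and $K$. Let $\nu$ be a rigid measure on $\R$, and
let $\|\nu*\delta_{g_j}-\nu\|\to0$ with $0\ne g_j\in\Gamma$. Then
$\hat\nu(t)(e^{ig_jt}-1)\to0$ uniformly in $t$, so $g_j\to0$. It follows
that \eqref{rig} holds for $\mu=f\nu$ whenever $f$ is continuous with
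compact support, and hence for all $\mu\ll\nu$. So the action of $\Gamma$
on $(\R,\nu)$ is rigid. The multiplicity in Theorem \ref{th1} will come
from a skew product over this action.

\begin{lem}\label{lem3}
Let $\nu$ be rigid and ergodic, and let $H$ be a closed subgroup of $\T$,
with its Haar measure. There is an $H$-valued cocycle $\kappa$ such that
the action $(\lambda,h)+\gamma=(\lambda+\gamma,\kappa(\gamma,\lambda)h)$
of $\Gamma$ on $\R\times H$ is ergodic and rigid.
\end{lem}

\begin{proof}
Let $\omega$ generate a dense subgroup of $H$. Let $\varrho:\T\to H$ be a
nearest point map with $\varrho(hz)=h\varrho(z)$ for $h\in H$. For real
$t$ and $\zeta\in\T$ consider the coboundary
$$
\kappa_{t,\zeta}(\gamma,\lambda)
=\varrho(\zeta e^{it(\lambda+\gamma)})/\varrho(\zeta e^{it\lambda}).
$$
For $h\in H$, the mean over $\zeta$ of
$\|\kappa_{t,\zeta}(\gamma,\cdot)-h\|_{L^1(\nu)}$ is
$\int_\T|\varrho(ze^{it\gamma})-\varrho(zh)|$. This is small when
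$e^{it\gamma}$ is near $h$.

We choose inductively coboundaries $\kappa_k$ of this form and distinct
members $\gamma_k$ of the sequence $\{g_j\}$. Let $\Sigma_k$ consist of
the first $k$ elements of $\Gamma$ and of $\gamma_1,\dots,\gamma_{k-1}$.
The numbers $t$ for which all the $e^{it\gamma}$, $\gamma\in\Sigma_k$, lie
in a given neighborhood of $1$ form a relatively dense subset of $\R$. So
if $\gamma_k$ is small enough, one of these $t$ also puts $e^{it\gamma_k}$
near $\omega$. By rigidity, any fixed coboundary tends to $1$ in
$L^1(\nu)$ along $\{g_j\}$. We can therefore arrange that the functions
$$
\kappa_k(\gamma,\cdot)-1\ \ (\gamma\in\Sigma_k),\qquad
\kappa_k(\gamma_k,\cdot)-\omega,\qquad
(\kappa_1\cdots\kappa_{k-1})(\gamma_k,\cdot)-1
$$
all have norm less than $2^{-k}$ in $L^1(\nu)$. The product
$\kappa=\prod\kappa_k$ converges to a cocycle, and
$\kappa(\gamma_k,\cdot)\to\omega$ in $L^1(\nu)$.

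Testing on functions $f(\lambda)h^m$, we see that the Koopman operators of
$\gamma_k$ on $\R\times H$ converge strongly to that of the map
$(\lambda,h)\mapsto(\lambda,\omega h)$. Every invariant set is thus
invariant under this map. It then depends on $\lambda$ alone, and so is
trivial. Finally, the action is rigid along $\gamma_{k+1}-\gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $H$ be the group of $n$th roots of unity, or $\T$ if $n=\infty$, and
let $\Gamma$ act on $Y=\R\times H$ as in Lemma \ref{lem3}. The action is
free. Theorem \ref{th3}, with multiplicity one, gives a cocycle $c$ and a
unitary operator $U:L^2(Y)\to L^2(\sigma)$ such that
$UW_\gamma^c=\chi_\gamma U$. Put $\fM=UL^2([0,\infty)\times H)$. Then
$$
\chi_\gamma\fM\;=\;UL^2([\gamma,\infty)\times H),\qquad\gamma\in\Gamma .
$$
Since $\nu$ charges every interval, $\fM$ is simply invariant. Moreover
$U^{-1}E(S)U$ is multiplication by the indicator of $S\times H$. So $\fM$
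has type $\nu$ and multiplicity $\dim L^2(H)=n$.
\end{proof}

The examples below are obtained as follows. Let $\nu_0$ be a convergent
infinite convolution of probability measures carried by $\Gamma$. Its
\emph{hull} is $\nu=\sum_\gamma p_\gamma\,\nu_0*\delta_\gamma$, where the
$p_\gamma$ are positive with sum $1$. The hull is quasi-invariant, and it
is ergodic by Kolmogorov's zero-one law. It is rigid if $\nu_0$ is.

\begin{proof}[Proof of Corollary \ref{cor1}]
A Gaussian measure is rigid and ergodic, which settles the Lebesgue case.
Let $0<s<1$. Take integers $N_k\to\infty$ with $N_k^{1/s-1}\ge8$, and put
$\ell_k=(N_1\cdots N_k)^{-1/s}$, $\ell_0=1$. Choose $\gamma_k\in\Gamma$
with $\ell_{k-1}/2\le N_k\gamma_k\le\ell_{k-1}$, so that
$\gamma_k\ge4\ell_k$. Let $\nu_0$ be the convolution of the uniform
measures on the sets $\{0,\gamma_k,\dots,(N_k-1)\gamma_k\}$. It is rigid,
because $\|\nu_0*\delta_{\gamma_k}-\nu_0\|\le2/N_k$.

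This measure is carried by $\ell_k^{-s}$ intervals of length $2\ell_k$ and
of equal mass, whose left endpoints are at least $\gamma_k$ apart. An
interval of length $t\in[\ell_k,\ell_{k-1}]$ has mass at most
$(t/\gamma_k+2)\ell_k^s\le4t^s$. Hence $\nu_0$ and its hull are continuous
and of dimension $s$, and Theorem \ref{th1} applies to the hull.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\Gamma=\{\gamma\in\R\,;\,e^{i\gamma}\in\Lambda\}$. We may identify
$T$ with translation by $e_1$ on the subgroup $X=\{\chi_{2\pi}=1\}$ of
$K$. The periodic lift of $\nu$ to $\R$ is equivalent to a rigid ergodic
probability measure. Let $\fM$ have this type and multiplicity $n$.

Let $\mathcal H$ be the range of $E[0,2\pi)$. Then $V_1|_{\mathcal H}$ has
type $\nu$ and multiplicity $n$. The operator $V_1$ commutes with
$\chi_{2\pi}$, and $L^2(\sigma)=\bigoplus_k\chi_{2\pi}^k\mathcal H$. So
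when $\chi_{2\pi}$ is diagonalized, $V_1$ becomes the constant field
$V_1|_{\mathcal H}$. On the other hand, $(y,s)\mapsto y+e_s$ identifies
$X\times[0,1)$ with $K$. In these coordinates $\chi_{2\pi}=e(s)$, and
$V_1$ is the field of operators $V_{\phi_s}$ with $\phi_s(y)=A(y+e_s,1)$.
By the uniqueness of direct integral decompositions, $V_{\phi_s}$ is
equivalent to $V_1|_{\mathcal H}$ for almost every $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Apply Theorem \ref{th3} to the action of $\Z$ generated by the
automorphism $T$, with $c=\pm1$, and put $\phi=c(1,\cdot)$. On the
functions $\epsilon f(y)$, the extension
$(y,\epsilon)\mapsto(Ty,\phi(y)\epsilon)$ acts as $V_\phi=W^c_{-1}$.
\end{proof}

\section{Obstruction to realization}

The measure in Theorem \ref{th2} is built from large, nearly independent
sets, in the spirit of the theorem of Foia\c s and Str\u atil\u a
\cite{FS}. Take integers $d_k\ge2^k(d_1\cdots d_{k-1})^2$, and split the
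positive integers into consecutive blocks $I_1,I_2,\dots$ with
$|I_k|=d_k$. Choose positive $\gamma_i\in\Gamma$ decreasing so fast that
\begin{enumerate}
\item[(i)] the finite sums $\sum m_i\gamma_i$ with integers $|m_i|\le2^i$
are all distinct;
\item[(ii)] a sum $\sum m_i\gamma_i$ with $m_i\in\{0,\pm1\}$ belongs to
$\Gamma$ only if it has finitely many nonzero terms.
\end{enumerate}
To secure (ii), make $\sum_{i>l}\gamma_i$ smaller than every nonzero
distance between one of the first $l$ elements of $\Gamma$ and one of the
sums $\sum_{i\le l}m_i\gamma_i$.

The map $\omega\mapsto\sum_k\gamma_{\omega_k}$ identifies
$\Omega=\prod I_k$ with a compact subset of $\R$. Let $\nu_0$ be the
product of the uniform measures on $\Omega$. Its hull $\nu$ is continuous
and ergodic, and we shall show that $\nu$ is not a type.

Let $\mathcal D$ be the set of finitely supported sequences with entries
$0,\pm1$, and write $\gamma(m)=\sum m_i\gamma_i$. Let $\mathcal L$ be the
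subspace of $L^1(\sigma)$ consisting of the functions with spectrum in
$\gamma(\mathcal D)$. The following transference to the infinite torus is
a familiar device for lacunary series (compare \cite{Me}).

\begin{lem}\label{lem4}
The rule $J\chi_{\gamma(m)}=z^m$, $m\in\mathcal D$, defines an isomorphism
of $\mathcal L$ onto a closed subspace of $L^1(\T^\infty)$.
\end{lem}

\begin{proof}
It suffices to compare norms on polynomials. Let $k_i$ be the Fej\'er
kernel with coefficients $(1-2^{-i}|j|)_+$. The kernel
$\prod_{i\le l}k_i(z_i\overline{\chi_{\gamma_i}(x)})$ is nonnegative and,
by (i), has integral one in each of the variables $x$ and $z$. Integrating
against it with $l$ large, we see that both maps
$$
\chi_{\gamma(m)}\mapsto r(m)z^m,\qquad z^m\mapsto r(m)\chi_{\gamma(m)},
\qquad\text{where } r(m)=\prod_i(1-2^{-i})^{|m_i|},
$$
are contractions in $L^1$. On polynomials with spectrum in $\mathcal D$,
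the multiplier $1/r(m)$ is the product of the operators
$I+(2^i-1)^{-1}(I-A_i)$, where $A_i$ averages over $z_i$. It is therefore
bounded, and the lemma follows.
\end{proof}

Suppose that $\fM$ has type $\nu$, and let $\mathcal H$ be the range of
$E(\Omega)$. For a word $\omega\in I_1\times\dots\times I_l$, let
$\Omega_\omega\subset\Omega$ be its cylinder and put
$z^\omega=z_{\omega_1}\cdots z_{\omega_l}$. For $F\in\mathcal H$ put
$$
F_\omega\;=\;\overline{\chi_{\gamma_{\omega_1}+\dots+\gamma_{\omega_l}}}\;
E(\Omega_\omega)F .
$$
Let $\Ex_l$ denote conditional expectation on $\T^\infty$ given the
variables of the first $l$ blocks.

\begin{lem}\label{lem5}
If $F,F'\in\mathcal H$, then $F\overline{F'}\in\mathcal L$ and
$$
\Ex_l\,J(F\overline{F'})\;=\;
\Bigl\langle\,\sum_\omega z^\omega F_\omega\,,\
\sum_\omega z^\omega F'_\omega\Bigr\rangle_{L^2(\sigma)},
$$
the sums being taken over the words of length $l$.
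\end{lem}

\begin{proof}
The Fourier coefficient of $F\overline{F'}$ at $\gamma$ is the sum over
$\omega,\omega'$ of
$\langle\overline{\chi_\gamma}E(\Omega_\omega)F,E(\Omega_{\omega'})F'\rangle$.
By \eqref{imp}, such a term vanishes unless
$\gamma\in\Omega_\omega-\Omega_{\omega'}$. By (ii) this forces
$\gamma=\gamma(m)$ for some $m\in\mathcal D$. If $m$ is supported in the
first $l$ blocks, then by (i) it also forces
$z^m=z^\omega\overline{z^{\omega'}}$. When this identity holds, the term
equals $\langle F_\omega,F'_{\omega'}\rangle$. Thus the two sides have the
same Fourier coefficients.
\end{proof}

In particular $J(|F|^2)\ge0$ for every $F\in\mathcal H$.

\begin{proof}[Proof of Theorem \ref{th2}]
Since $\nu_0\ll\nu$, some unit vector $F\in\mathcal H$ has spectral
measure $\nu_0$. We shall split $F$ into two orthogonal parts which have
nearly equal moduli and yet nearly disjoint supports.

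Put $f=J(|F|^2)$ and $f_l=\Ex_lf$. By Lemma \ref{lem5},
$$
f_l\;=\sum_{i,j\in I_l}\Theta_l(i,j)\,z_i\overline{z_j},
$$
where $\Theta_l$ is the Gram matrix of the vectors
$\sum_\omega z^\omega F_{\omega i}$, $i\in I_l$, and $\omega$ runs over
the words of length $l-1$. Thus $\Theta_l$ depends only on the first $l-1$
blocks. As $\|F_{\omega i}\|^2=(d_1\cdots d_l)^{-1}$, we have
$\Theta_l(i,i)\le d_1\cdots d_{l-1}/d_l$, and so
\begin{equation}\label{diag}
\sum_{i\in I_l}\Theta_l(i,i)^2\;\le\;2^{-l}.
\end{equation}

The difference $f_l-f_{l-1}$ has conditional variance
$s_l^2=\sum_{i\ne j}|\Theta_l(i,j)|^2$. Conditionally it is a quadratic
form in independent Steinhaus variables, so its conditional fourth moment
is at most a constant times $s_l^4$. The Paley--Zygmund inequality gives
$$
\Ex_{l-1}\min(1,|f_l-f_{l-1}|^2)\;\ge\;c_0\min(1,s_l^2)
$$
with an absolute constant $c_0>0$. By Austin's theorem \cite{Au}, the
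differences of an $L^1$-bounded martingale are square summable almost
everywhere. L\'evy's conditional form of the Borel--Cantelli lemma then
shows that the left sides above have a finite sum almost everywhere. With
\eqref{diag} we obtain
\begin{equation}\label{hs}
\sum_l\|\Theta_l\|_{HS}^2\;<\;\infty\qquad\text{almost everywhere,}
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

Fix $k$. Averaging over all choices of signs and using \eqref{diag}, we
find signs $\epsilon_i$, $i\in I_k$, such that
$\|\sum\epsilon_i\Theta_k(i,i)\|_{L^2}^2\le2^{-k}$. Put
$$
F^\pm=E\{\omega\in\Omega\,;\,\epsilon_{\omega_k}=\pm1\}\,F,\qquad
h=J(|F^+|^2-|F^-|^2).
$$
For $\zeta\in\T$ let $\iota_\zeta$ be the translation of $\T^\infty$ which
multiplies by $\zeta$ the variables $z_i$ with $i\in I_k$ and
$\epsilon_i=1$. Lemma \ref{lem5} shows that
$f\circ\iota_\zeta=J(|\zeta F^++F^-|^2)$. Therefore $J(F^+\overline{F^-})$
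is the mean over $\zeta$ of $\overline\zeta\,(f-f_{k-1})\circ\iota_\zeta$,
and
\begin{equation}\label{cross}
\|J(F^+\overline{F^-})\|_{L^1}\;\le\;\|f-f_{k-1}\|_{L^1}\;\longrightarrow\;0,
\qquad k\to\infty .
\end{equation}

We claim that $\|h\|_{L^1}\to0$ as well. First,
$$
\Ex_kh\;=\;\sum_i\epsilon_i\Theta_k(i,i)\;+\;
\sum_{i\ne j}\frac{\epsilon_i+\epsilon_j}2\,\Theta_k(i,j)\,z_i\overline{z_j}.
$$
The second sum has conditional variance at most $s_k^2$, so $\Ex_kh\to0$
in measure. For $l>k$ let $\Theta_l^\pm$ be the Gram matrices formed from
$F^\pm$. They are positive semidefinite, and their sum is
$(\Theta_l+\Theta_l\circ\iota_{-1})/2$. Since the product of two positive
matrices has nonnegative trace, the conditional variance of
$\Ex_lh-\Ex_{l-1}h$ is at most
$$
\|\Theta_l^+-\Theta_l^-\|_{HS}^2\;\le\;\|\Theta_l^++\Theta_l^-\|_{HS}^2
\;\le\;\tfrac12\bigl(\|\Theta_l\|_{HS}^2+
\|\Theta_l\circ\iota_{-1}\|_{HS}^2\bigr).
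$$
By \eqref{hs}, the sum $v_k$ of these variances over $l>k$ tends to zero
in measure. Stopping the martingale before the variances accumulate beyond
$b$ gives
$$
\operatorname{Prob}\{|h-\Ex_kh|>a\}\;\le\;b/a^2+\operatorname{Prob}\{v_k>b\},
\qquad a,b>0 .
$$
Hence $h\to0$ in measure. Finally,
$|h|\le J(|F^+|^2)+J(|F^-|^2)=(f+f\circ\iota_{-1})/2$, so the functions
$h$ are uniformly integrable. This proves the claim.

By Lemma \ref{lem4}, the claim and \eqref{cross} carry over to $K$. Since
$F^+$ and $F^-$ are orthogonal, we arrive at
$$
1=\int_K\bigl(|F^+|^2+|F^-|^2\bigr)d\sigma\le
\int_K\Bigl(\bigl||F^+|^2-|F^-|^2\bigr|+2\,|F^+\overline{F^-}|\Bigr)d\sigma
\longrightarrow0,
$$
which is absurd.
\end{proof}

\section{Remarks}

(a)\quad Let $w\ge0$ be a bounded function on $K$ such that $\log w$ is
not in $L^1(\sigma)$, although $t\mapsto\log w(x+e_t)$ is integrable
against $dt/(1+t^2)$ for almost every $x$. The smallest invariant subspace
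$\fM[w]$ containing $w$ is then simply invariant, and its cocycle makes
$t\mapsto A(x,t)w(x+e_t)$ an outer function for almost every $x$
(\cite[\S3.3]{H1}, \cite[Lemma 1]{T}). These are the subspaces of Tanaka's
question.

\begin{prop}\label{prop2}
For every $\Gamma$, the type of $\fM[w]$ can be Lebesgue, and it can be
singular continuous.
\end{prop}

We prove continuity of the spectrum directly and do not use the main
theorem of \cite{T}. We have not been able to verify the last step of
\cite[Lemma 7]{T}, where a phase depending on the starting point is
treated as constant along the orbit.

\begin{proof}
Let $M_k\ge1$, let $\gamma_k\in\Gamma$ satisfy $0<M_k\gamma_k\le4^{-k}$,
and let $1-\gamma_k\le r_k<1$. With $\psi_k(z)=M_k(1+r_kz)/(1-r_kz)$, put
$$
w=\exp\Bigl(-\sum_{j\ge1}\operatorname{Re}\psi_j(\chi_{\gamma_j})\Bigr),
\qquad
Q_k=\exp\Bigl(-i\sum_{j\le k}\operatorname{Im}\psi_j(\chi_{\gamma_j})\Bigr).
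$$
Then $\int\log w\,d\sigma=-\sum M_j=-\infty$. Along the orbit of $x$, the
$j$th term of the first sum has Poisson integral at the point $i$ equal to
$$
\operatorname{Re}\psi_j(e^{-\gamma_j}\chi_{\gamma_j}(x))
\;\le\;C\,4^{-j}\,|1-\chi_{\gamma_j}(x)|^{-2}.
$$
The fourth roots of these bounds have summable integrals, so the bounds
are summable almost everywhere. Thus $w$ is of the required kind.

The function $s\mapsto A(x,s)\overline{Q_k(x+e_s)}$ is the phase of an
outer function whose log-modulus tends to zero in $L^1(ds/(1+s^2))$. After
multiplication by constants it therefore tends to $1$ locally in measure.
By the cocycle identity, $Q_k(x+e_t)\overline{Q_k(x)}\to A(x,t)$ in
$L^2(\sigma)$ for each $t$. So the spectral measure $\mu$ of the function
$1$ is the weak limit of the measures
$\mu_k=\sum_\gamma|\widehat{Q_k}(\gamma)|^2\delta_\gamma$. Since the type
is ergodic, it is enough to find the nature of $\mu$. Notice that
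$Q_k/Q_{k-1}$ tends to $\exp(-iM_k\cot(\theta/2))$ as $r_k\to1$, where
$\chi_{\gamma_k}=e^{i\theta}$.

First take $M_k=4^{-k}/\gamma_k$. Let $\tau_k$ be the distribution of
$4^{-k}/(2\sin^2(\theta/2))$, with $\theta$ uniform. The convolutions
$\tau^{(k)}=\tau_{k+1}*\tau_{k+2}*\cdots$ converge, are absolutely
continuous, and tend weakly to $\delta_0$. If $r_k\to1$ and then
$\gamma_k\to0$, differentiation of the phase and \eqref{mix} show that
$\hat\mu_k\to\hat\mu_{k-1}\hat\tau_k$ pointwise. Convolution with an
absolutely continuous measure turns weak convergence into convergence in
norm. So we can choose the parameters successively with
$\|\mu_k*\tau^{(k)}-\mu_{k-1}*\tau^{(k-1)}\|<2^{-k}$. Then $\mu$ is the
norm limit of $\mu_k*\tau^{(k)}$, and it is absolutely continuous.

Next take $M_k=1$, and let $m_k$ be the largest atom of $\mu_k$. As
$\gamma_k\to0$, the measure $\mu_k$ tends weakly to $\mu_{k-1}$.
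Approximation by polynomials shows that $m_k/m_{k-1}$ tends to the largest
squared Taylor coefficient of $\exp(-(1+z)/(1-z))$, which is less than
one. So we can make $m_k\to0$. Since $\mu_k$ is discrete, there are
$t_k>k$ and a tent function $\varphi_k$ with $\varphi_k(0)=1$ such that
$$
|\hat\mu_k(t_k)|>1/2,\qquad
\iint\varphi_k(\lambda-\lambda')\,d\mu_k(\lambda)\,d\mu_k(\lambda')<2m_k .
$$
These conditions are weakly open, so they persist for all later $\mu_j$ if
the later $\gamma_j$ are small enough. Then $\mu$ has no atoms and
$\hat\mu$ does not vanish at infinity. The type is therefore singular
continuous.
\end{proof}

(b)\quad In the proof of Theorem \ref{th1} we may apply Theorem \ref{th3}
with multiplicity $m$ instead of one. This gives an invariant subspace of
the vector-valued space $L^2(\sigma;\C^m)$, with an associated resolution
of the identity $E$ of type $\nu$ and multiplicity $n$. For rigid $\nu$
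there is thus no relation at all between $m$ and $n$.

\medskip
(c)\quad The convolution of any ergodic measure with a rigid ergodic one
is rigid and ergodic. So the measure of Theorem \ref{th2} becomes a type,
with every multiplicity, after convolution with a measure of arbitrarily
small dimension. On the other hand, rigidity is not necessary. The
Thue--Morse cocycle over the dyadic odometer has the spectral measure
$\prod_{k\ge0}(1-\cos2^k\theta)$. This measure is invariant under
doubling, so every nontrivial dyadic rotation moves it at least as far as
the rotation through $\pi$ does. We leave open the exact description of
the nonrigid measures that occur as types.

\end{document}
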